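\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calvab}{\mathcal{VAB}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\EGF}[2]{E_{#2}(#1)}
\newcommand{\eub}[1]{\underline{E}#1}
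\newcommand{\edub}[1]{\underline{\underline{E}}#1}
\newcommand{\oB}{\overline{B}}

\begin{document}

\title{On the finiteness of the classifying spaces for virtually cyclic and for
virtually abelian subgroups of $\CAT(0)$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Suppose that a group $G$ acts properly, cocompactly and isometrically on a
  proper $\CAT(0)$-space. We prove that its classifying space for virtually
  cyclic subgroups has a model of finite type only if $G$ is virtually cyclic.
  This is the conjecture of Juan-Pineda and Leary for all $\CAT(0)$-groups. We
  also prove its analogue for the virtually abelian subgroups of rank at most
  $r$, for every $1 \le r \le \infty$. The proof combines the recent rank
  rigidity theorem for Tits boundaries with two closing lemmas, neither of which
  needs geodesic completeness.
\end{abstract}

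\setcounter{section}{-1}
\section{Introduction}

An isometric action is called \emph{geometric} if it is proper and cocompact. A
\emph{$\CAT(0)$-group} is a group with a geometric action on a proper
$\CAT(0)$-space. For $1 \le r \le \infty$ let $\calvab_r$ be the family of those
subgroups which are virtually $\IZ^s$ for some integer $s \le r$. Thus
$\edub{G} = \EGF{G}{\calvab_1}$ is the classifying space for virtually cyclic
subgroups. The following theorem is the main result of this paper. Its proof is
completed in Section~\ref{sec:products}.

\begin{theorem}\label{the:main}
  Let $G$ be a $\CAT(0)$-group and let $1 \le r \le \infty$. The following
  assertions are equivalent:
  \begin{enumerate}
  \item \label{the:main:group} $G$ is virtually $\IZ^s$ for some $s \le r$;
  \item \label{the:main:finite} $\EGF{G}{\calvab_r}$ has a finite
    $G$-$CW$-model;
  \item \label{the:main:type} $\EGF{G}{\calvab_r}$ has a $G$-$CW$-model of
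    finite type;
  \item \label{the:main:cover} There are $V_1, \ldots, V_k \in \calvab_r$ such
    that each free abelian subgroup of rank at most $r$ is conjugate to a
    subgroup of some $V_i$.
  \end{enumerate}
\end{theorem}

A $\CAT(0)$-group has a finite model for the classifying space $\eub{G}$ for
proper actions~\cite{Ontaneda}, and L\"uck~\cite{Lueck-CAT0} showed that it has
a finite-dimensional model for $\edub{G}$. This leaves the question whether
finitely many equivariant cells can suffice for $\edub{G}$. Juan-Pineda and
Leary~\cite{JPL} conjectured that among all groups only the virtually cyclic
ones have a finite model. The case $r = 1$ of Theorem~\ref{the:main} gives

\begin{corollary}\label{cor:JPL}
  The conjecture of Juan-Pineda and Leary holds for every $\CAT(0)$-group.
\end{corollary}

The conjecture was known for hyperbolic groups~\cite{JPL}, for elementary
amenable groups~\cite{KMN} (see also~\cite{Groves-Wilson}), and for
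acylindrically hyperbolic groups and finitely generated linear
groups~\cite{vPW1,vPW2}. The results closest to ours are those of von Puttkamer
and Wu in these last two papers. They treat $\CAT(0)$-groups which contain a rank
one isometry or a copy of $\IZ^2$, and groups acting geometrically on $\CAT(0)$
cube complexes.

For $r = \infty$, Theorem~\ref{the:main} says that a $\CAT(0)$-group which is
not virtually abelian has infinitely many conjugacy classes of maximal virtually
abelian subgroups. By~\cite{Adams-Ballmann}, $\calvab_\infty$ is also the family
of all amenable subgroups of such a group. At the end of
Section~\ref{sec:products} we deduce two more consequences. The first answers
for $\CAT(0)$-groups a question of L\"uck, Reich, Rognes and
Varisco~\cite{LRRV}.

\begin{corollary}\label{cor:further}
  Let $G$ be a $\CAT(0)$-group.
  \begin{enumerate}
  \item \label{cor:further:cyclic} If the classifying space of $G$ for the
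    family of cyclic subgroups has a model of finite type, then $G$ is finite,
    infinite cyclic or infinite dihedral;
  \item \label{cor:further:geodesics} Let $M$ be a closed Riemannian manifold or
    a compact locally $\CAT(0)$-space with $\pi_1(M) \cong G$. If $G$ is not
    virtually cyclic, then $M$ has infinitely many primitive closed geodesics.
  \end{enumerate}
\end{corollary}

Our proof rests on the rank rigidity theorem at infinity from the very recent
preprint~\cite{RR-infinity}, which extends the solution~\cite{RR} of the rank
rigidity conjecture to spaces that need not be geodesically complete. It is
stated as Theorem~\ref{the:rank_rigidity} and used once, as a black box.

The work done here is to produce infinitely many periodic flats through a fixed
compact set. Section~\ref{sec:buildings} does this when the Tits boundary is a
spherical building. We assume no relation between the building structure and the
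cone topology, and the space itself need not be a building or a symmetric space.
The argument is modelled on Ballmann's closing lemma in rank
one~\cite{Ballmann} and on the local-to-global principle of Kapovich, Leeb and
Porti~\cite{KLP}; for Euclidean buildings compare~\cite{Caprace-Ciobotaru}.
Section~\ref{sec:products} passes to products. There we use recurrence to
approximate an isometry by lattice elements, as Caprace and
Zadnik~\cite{Caprace-Zadnik} do for geodesically complete spaces. Willis' tidy
subgroups take the place of geodesic completeness.

\section{Families of virtually abelian subgroups}
\label{sec:families}

Let $\calf$ be a family of subgroups of $G$, i.e., a non-empty collection of
subgroups which is stable under conjugation and under passage to subgroups. A
model for $\EGF{G}{\calf}$ is a $G$-$CW$-complex whose isotropy groups lie in
$\calf$ and in which each member of $\calf$ has a contractible fixed point set
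(see~\cite{Lueck-survey}). It is \emph{finite} if it has finitely many orbits of
cells, and \emph{of finite type} if this is so in each dimension. Each member of
$\calf$ fixes a $0$-cell. So, if there is a model of finite type, then there are
$V_1, \ldots, V_k \in \calf$ such that every member of $\calf$ is conjugate to a
subgroup of some $V_i$.

For the rest of this section let $G$ act geometrically on a proper
$\CAT(0)$-space $X$. We write $L(g)$ for the translation length of $g$,
$\Min(g)$ for the set on which it is attained, and $Z_G(\,\cdot\,)$ for
centralizers. A \emph{flat} is a subset isometric to a Euclidean space. The
following standard facts are used throughout.
\begin{itemize}
\item The elements of infinite order are exactly the hyperbolic ones. For each
  $T$ there are finitely many conjugacy classes of elements with $L(g) \le T$
  (see~\cite[II.6.10]{BH}).
\item Virtually solvable subgroups are finitely generated and virtually abelian,
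  and ascending chains of such subgroups stabilize. Each of them acts
  geometrically on a flat in $X$. On a free abelian subgroup $A$, the function
  $L$ is the restriction of a Euclidean norm on $A \otimes \IR$
  (see~\cite[II.7.1, II.7.2, II.7.5 and II.7.8]{BH}).
\item If $a$ has infinite order, then $Z_G(a)$ acts geometrically on
  $\Min(a) = Y \times \IR$, and $Z_G(a)/\langle a \rangle$ acts geometrically on
  $Y$ (see~\cite{Ruane} and~\cite[II.6.8 and II.6.10]{BH}).
\end{itemize}

\begin{condition}\label{cond:A}
  A group satisfies \emph{Condition~(A)} if it has virtually abelian subgroups
  $V_1, \ldots, V_k$ such that each free abelian subgroup is conjugate to a
  subgroup of some $V_i$.
\end{condition}

\begin{lemma}\label{lem:rank}
  Suppose that assertion~\ref{the:main:cover} of Theorem~\ref{the:main} holds.
  Then all free abelian subgroups of $G$ have rank at most $r$. In particular
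  $G$ satisfies Condition~(A).
\end{lemma}
\begin{proof}
  Suppose that $r$ is finite and that $A \subseteq G$ is free abelian of rank
  $r+1$. For a free abelian subgroup $B$ let $\vol(B)$ be its covolume in the
  Euclidean space $B \otimes \IR$. This number is invariant under conjugation,
  and its class in $\IR_{>0}/\IQ_{>0}$ is the same for commensurable subgroups.
  Any two free abelian subgroups of rank $r$ in $V_i$ are commensurable. Hence
  the free abelian subgroups of rank $r$ in $G$ give only finitely many classes.

  For an epimorphism $\chi \colon A \to \IZ$ we have
  $\vol(\ker \chi) = \vol(A) \cdot \|\chi\|$. Let $\chi, \psi$ be two members of
  a basis of $\hom(A,\IZ)$ and put $q(n) = \|\chi + n\psi\|^2$. This is a real
  quadratic polynomial without real roots. Its values at the integers fall into
  finitely many classes modulo squares of rational numbers. Three of the values
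  lie in one class, so $q$ is a real multiple of some $q_0 \in \IZ[n]$. It
  follows that only finitely many primes occur with odd exponent in the values
  of $q_0$.

  On the other hand, as for any non-constant integer polynomial, infinitely many
  primes $p$ divide some value $q_0(n)$. If $p$ does not divide the
  discriminant, then $p$ does not divide $q_0'(n)$. So one of the numbers
  $q_0(n)$ and $q_0(n+p)$ is divisible by $p$ exactly once. This is a
  contradiction.
\end{proof}

\begin{lemma}\label{lem:inheritance}
  Suppose that $G$ satisfies Condition~(A). Then
  \begin{enumerate}
  \item \label{lem:inheritance:index} Every subgroup of finite index satisfies
    Condition~(A);
  \item \label{lem:inheritance:growth} The number of conjugacy classes of
    elements with $L(g) \le T$ is bounded by a polynomial in $T$;
  \item \label{lem:inheritance:centralizer} If $a \in G$ has infinite order,
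    then $Z_G(a)/\langle a \rangle$ satisfies Condition~(A).
  \end{enumerate}
\end{lemma}
\begin{proof}
  \ref{lem:inheritance:index} For a subgroup $G'$ of finite index use the groups
  $G' \cap tV_it^{-1}$, where $t$ runs through representatives of
  $G' \backslash G$.
  \\[1mm]
  \ref{lem:inheritance:growth} The group $V_i$ acts geometrically on a flat
  $E_i \subseteq X$, with the same translation lengths as on $X$. An element of
  $V_i$ with $L(g) \le T$ is therefore conjugate in $V_i$ to one which moves a
  base point of $E_i$ by at most $T$ plus a constant. The number of such
  elements is polynomially bounded. Every element of infinite order is conjugate
  into some $V_i$, and the elements of finite order form finitely many conjugacy
  classes.
  \\[1mm]
  \ref{lem:inheritance:centralizer} Put $Z = Z_G(a)$. Let $B \subseteq Z$ be the
  preimage of a free abelian subgroup of $Z/\langle a \rangle$. It is
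  torsionfree, nilpotent, finitely generated and virtually abelian, hence free
  abelian. So $B \subseteq hV_ih^{-1}$ for some $h$ and $i$, and $h^{-1}ah$ is
  an element of $V_i$ of translation length $L(a)$. Such elements form finitely
  many conjugacy classes of $V_i$. Therefore $h$ lies in one of finitely many
  double cosets $Zh_{ij}V_i$, and $B$ is conjugate in $Z$ to a subgroup of
  $Z \cap h_{ij}V_ih_{ij}^{-1}$. The images of these finitely many groups in
  $Z/\langle a \rangle$ are as required.
\end{proof}

\begin{lemma}\label{lem:small_centralizers}
  Suppose that $G$ is not virtually abelian, but that the centralizer of each
  element of infinite order is. Then $G$ commensurates no infinite virtually
  abelian subgroup and fixes no point of the visual boundary $\partial X$.
\end{lemma}
\begin{proof}
  Suppose that $G$ commensurates an infinite virtually abelian subgroup, and
  hence a non-trivial free abelian subgroup $A$. The ascending chain of
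  virtually abelian groups $Z_G(m!A)$ stabilizes. Its union $N$ consists of the
  elements which centralize a subgroup of finite index in $A$, so $N$ is normal
  in $G$. Choose a characteristic free abelian subgroup $A_0$ of finite index in
  $N$. Conjugation preserves the Euclidean norm on the lattice $A_0$. Thus
  $Z_G(A_0)$ has finite index, and $G$ is virtually abelian, a contradiction.

  Suppose that $G$ fixes the endpoint of a ray $c$. Choose $h_n \in G$ such that
  the points $h_n^{-1}c(n)$ stay in a compact set. Each element $s$ of a finite
  generating set has bounded displacement along $c$. So after passing to a
  subsequence, $h_n^{-1}sh_n$ is independent of $n$ for every $s$. Then all
  $h_nh_m^{-1}$ are central. The centre is thus infinite and finitely generated,
  and $G$ is the centralizer of an element of infinite order. This is again a
  contradiction.
\end{proof}

\section{Regular isometries}
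\label{sec:regular}

Let $g$ be a hyperbolic isometry of a proper $\CAT(0)$-space $X$. Denote by
$g^-, g^+ \in \partial X$ the endpoints of its axes and by $P(g)$ the union of
all lines from $g^-$ to $g^+$. This is a closed convex set which splits off a
line. Put $S(g) = \partial P(g)$.

\begin{definition}[Regular isometry]
  We call $g$ \emph{regular} if $S(g)$ is the boundary of a flat and is fixed
  pointwise by $g$.
\end{definition}

Let $g$ be regular. The flats with boundary $S(g)$ are pairwise parallel. Their
union is a closed convex subset of $P(g)$ of the form $F \times Y$, where $F$ is
one of them. Its boundary is $\partial F$, so $Y$ is bounded. The circumcentre
of $Y$ determines a flat $F(g)$. It depends only on $S(g)$ and is invariant under
every isometry which preserves $S(g)$. The isometry $g$ acts on it by a
translation, so $F(g) \subseteq \Min(g)$. All non-trivial powers of $g$ are
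regular and have the same flat.

\begin{lemma}\label{lem:periodic}
  Let $G$ act geometrically on $X$ and let $g \in G$ be regular. Then a subgroup
  of finite index in $Z_G(g)$ acts cocompactly on $F(g)$ by translations. If
  $h \in G$ is regular and commutes with $g$, then $F(h) = F(g)$.
\end{lemma}
\begin{proof}
  The centralizer acts geometrically on $\Min(g)$, and hence on the closed
  invariant subset $F(g)$. The first claim is now Bieberbach's theorem. It shows
  that a power of $h$ acts on $F(g)$ by a non-trivial translation. Hence
  $F(g) \subseteq P(h)$ and $S(g) \subseteq S(h)$. By symmetry $S(g) = S(h)$.
\end{proof}

\begin{condition}\label{cond:B}
  A geometric action of $G$ on $X$ satisfies \emph{Condition~(B)} if some
  compact subset of $X$ meets infinitely many distinct flats of the form $F(g)$
  with $g \in G$ regular.
\end{condition}

\begin{lemma}\label{lem:A_not_B}
  If $G$ satisfies Condition~(A), then no geometric action of $G$ satisfies
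  Condition~(B).
\end{lemma}
\begin{proof}
  Choose abelian subgroups $A_i \subseteq V_i$ of finite index. Every regular
  element has a non-trivial power which is conjugate into some $A_i$. By
  Lemma~\ref{lem:periodic}, the regular elements of $A_i$ all have the same
  flat. So the flats $F(g)$ form finitely many $G$-orbits. Each $F(g)$ has a
  cocompact stabilizer and the action is proper. Hence only finitely many
  translates of $F(g)$ meet a given compact set.
\end{proof}

A hyperbolic isometry $a$ has \emph{rank one} if an axis of $a$ does not bound a
flat half-plane. Equivalently $S(a) = \{a^-,a^+\}$. Such an isometry is regular.

\begin{lemma}\label{lem:rank_one}
  Let $G$ act geometrically on $X$. If $G$ is not virtually cyclic and contains
  an element $a$ of rank one, then the action satisfies Condition~(B).
\end{lemma}
\begin{proof}
  The stabilizer $E$ of the line $F(a)$ is virtually cyclic. Choose
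  $b \in G \setminus E$. We claim that $ba^+ \neq a^-$. Otherwise $h = bab^{-1}$
  fixes $a^-$, so the elements $a^nha^{-n}$ with $n \ge 0$ form a finite set.
  Then $h$ commutes with a non-trivial power of $a$, and
  Lemma~\ref{lem:periodic} gives $bF(a) = F(h) = F(a)$, which is false.

  Put $g_n = a^nba^n$ and fix $x \in X$. The north-south dynamics of $a$ show
  that $g_n^{\pm 1}x \to a^{\pm}$ (see~\cite[Lemma~III.3.3]{Ballmann}).
  By~\cite[Lemmas~III.3.1 and~III.3.2]{Ballmann}, $g_n$ is hyperbolic for large
  $n$, we have $g_n^{\pm} \to a^{\pm}$, and all lines from $g_n^-$ to $g_n^+$
  meet a fixed ball. So $g_n$ has rank one and $F(g_n)$ meets this ball. As
  $g_n \notin E$, we have $S(g_n) \neq S(a)$. Hence infinitely many of the sets
  $S(g_n)$ are distinct.
\end{proof}

\section{Spherical buildings at infinity}
\label{sec:buildings}

This section is devoted to the proof of

\begin{theorem}\label{the:building}
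  Let $G$ act geometrically on a proper $\CAT(0)$-space $X$ whose Tits boundary
  $\Delta$ is a thick irreducible spherical building of dimension $n-1 \ge 1$.
  Then the action satisfies Condition~(B).
\end{theorem}

Isometries of $\Delta$ are simplicial because $\Delta$ is thick. After passing to
a subgroup of finite index we assume throughout this section that $G$ preserves
types. The Tits metric on $\Delta$ agrees with the angular metric $\angle$. Every
apartment is the boundary of an $n$-flat~\cite[Proposition~2.1]{Leeb}, and the
boundary of every $n$-flat is an
apartment~\cite[Proposition~3.9.1]{Kleiner-Leeb}.

We need two standard properties of a Busemann function $b_\xi$. For $x \neq y$
in $X$ and for a ray $c$ we have
\begin{equation}\label{eq:cosine}
  b_\xi(y) \ge b_\xi(x) - d(x,y) \cos \angle_x(y,\xi)
\end{equation}
and
\begin{equation}\label{eq:slope}
  \lim_{t \to \infty} b_\xi(c(t))/t = -\cos \angle(c(\infty),\xi).
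\end{equation}
The first follows from the law of cosines. The second follows from the first
variation formula and~\cite[II.9.8]{BH}.

Realize the Coxeter complex of $\Delta$ on $S^{n-1} \subseteq \IR^n$. Fix a closed
chamber $\Sigma \subseteq S^{n-1}$ and let $C \subseteq \IR^n$ be the cone over
it. For a chamber $\sigma$ of $\Delta$ and $v \in S^{n-1}$, let $\sigma(v)$ be
the point of $\sigma$ which has the same type as $v$. Each $x \in X$ defines a
pseudo-metric on the set of chambers by
\[
  \angle_x(\sigma,\sigma') = \sup_{v} \angle_x\bigl(\sigma(v),\sigma'(v)\bigr).
\]
A \emph{chart} is an isometric embedding $f \colon \IR^n \to X$ whose boundary
map $\partial f \colon S^{n-1} \to \Delta$ is a type-preserving isomorphism onto
an apartment. We put $f^{\pm} = \partial f(\pm \Sigma)$. Charts can be composed
with translations of $\IR^n$ and with elements of $G$. Opposite chambers
$\tau,\sigma$ lie in a unique apartment $S(\tau,\sigma)$. Each flat with this
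boundary is the image of a chart $f$ with $(f^-,f^+) = (\tau,\sigma)$, and we
speak of a \emph{chart for} $(\tau,\sigma)$.

\begin{lemma}\label{lem:charts}
  Let $f$ and $e$ be charts.
  \begin{enumerate}
  \item \label{lem:charts:cone} If $f^+ = e^+$, then
    $d(f(v),e(v)) \le d(f(u),e(u))$ for all $u \in \IR^n$ and $v \in u + C$. If
    $f^- = e^-$, the same holds for $v \in u - C$;
  \item \label{lem:charts:angle} Suppose that $d(f(v),e(v)) \le D$ for
    $|v| \le \rho$ and that $f(0), e(0) \in \oB_D(x)$. Then for $v \in S^{n-1}$
    the rays from $x$ to $\partial f(v)$ and to $\partial e(v)$ are at most $3D$
    apart at time $\rho$, and $\angle_x(f^{\pm},e^{\pm}) \le 5D/\rho$;
  \item \label{lem:charts:contraction} Let $a \in G$ satisfy
    $af = f(\,\cdot + w)$ for an interior point $w$ of $C$, and let $\sigma$ be a
    chamber opposite to $f^-$. Then $a^k\sigma(v) \to f^+(v)$ in the cone
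    topology for each $v$, and $\angle_x(a^k\sigma,f^+) \to 0$ for each
    $x \in X$, as $k \to \infty$. The same holds for $a^{-1}$ with $f^+$ and
    $f^-$ interchanged.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The distance between asymptotic rays is non-increasing. This
  gives~\ref{lem:charts:cone} and the bound $3D$ in~\ref{lem:charts:angle}. The
  bound on the angle follows by comparison.

  For~\ref{lem:charts:contraction} let $e$ be a chart for $(f^-,\sigma)$. Then
  $e_k = a^ke(\,\cdot - kw)$ is a chart for $(f^-,a^k\sigma)$.
  By~\ref{lem:charts:cone} it is within $d(e(0),f(0))$ of $f$ on $kw - C$. These
  cones contain balls around $0$ whose radii tend to infinity, so we can
  apply~\ref{lem:charts:angle}. The case of $a^{-1}$ is symmetric.
\end{proof}

A limit of charts parametrizes a flat, but we do not know that it preserves
types. The next lemma is arranged so that this is not needed.

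\begin{lemma}\label{lem:straight}
  There are $\epsilon > 0$ and $R > 0$ with the following property. Let $f$ be a
  chart, put $x = f(0)$, and let $\tau,\sigma$ be chambers with
  $\angle_x(\tau,f^-) \le \epsilon$ and $\angle_x(\sigma,f^+) \le \epsilon$. Then
  $\tau$ and $\sigma$ are opposite, and every flat with boundary
  $S(\tau,\sigma)$ meets $\oB_R(x)$.
\end{lemma}
\begin{proof}
  The hypothesis implies
  \begin{equation}\label{eq:straight}
    \angle_x\bigl(\tau(-v),\sigma(v)\bigr) \ge \pi - 2\epsilon
    \quad \text{for } v \in \Sigma.
  \end{equation}
  Fix an interior point $v_0$ of $\Sigma$. Since any two chambers lie in an
  apartment, $\angle(\tau(-v_0),\sigma(v_0))$ takes finitely many values as
  $\tau$ and $\sigma$ vary. It equals $\pi$ only for opposite chambers. As
  $\angle \ge \angle_x$, the first claim holds for all small $\epsilon$.

  Suppose that the second claim fails for all $\epsilon$ and $R$. Then we find
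  $\epsilon_j \to 0$, data $x_j,\tau_j,\sigma_j$ satisfying~\eqref{eq:straight}
  for $\epsilon_j$, and charts $e_j$ for $(\tau_j,\sigma_j)$ such that
  $D_j = d(x_j,e_j(\IR^n))$ tends to infinity. We may assume that $p_j = e_j(0)$
  is the point of $e_j(\IR^n)$ nearest to $x_j$. Let $c_j$ be the geodesic from
  $p_j$ to $x_j$. After applying elements of $G$ and passing to a subsequence,
  the $e_j$ converge to an isometric embedding $e \colon \IR^n \to X$ and the
  $c_j$ converge to a ray $c$.

  Fix $v \in \Sigma$. Let $b_j^{\pm}$ be the Busemann function of
  $\partial e_j(\pm v)$ which vanishes at $p_j$. At $p_j$ the geodesic $c_j$
  makes an angle of at least $\pi/2$ with every direction in the flat. So
  $b_j^{\pm} \ge 0$ along $c_j$ by~\eqref{eq:cosine}. The two angles
  $\alpha^{\pm} = \angle_{x_j}(p_j,\partial e_j(\pm v))$ have sum at least
  $\pi - 2\epsilon_j$. Applying~\eqref{eq:cosine} at $x_j$ we get
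  \[
    b_j^+(x_j) + b_j^-(x_j) \le D_j(\cos\alpha^+ + \cos\alpha^-)
    \le 2\epsilon_jD_j.
  \]
  Convexity now gives $0 \le b_j^+(c_j(s)) \le 2\epsilon_js$ for
  $0 \le s \le D_j$. Busemann functions depend continuously on the ray, so the
  Busemann function of $\partial e(v)$ is constant along $c$.
  By~\eqref{eq:slope},
  \[
    \angle\bigl(c(\infty),\partial e(v)\bigr) = \pi/2
    \quad \text{for all } v \in \Sigma.
  \]
  The sphere $\partial e(S^{n-1})$ is an apartment. Hence $\partial e(\Sigma)$
  contains a non-empty open subset of some chamber. This chamber and $c(\infty)$
  lie in a common apartment. But on a round sphere of positive dimension the
  distance to a point is not constant on a non-empty open set, a contradiction.
\end{proof}

We fix $\epsilon$ and $R$ as in Lemma~\ref{lem:straight}.

\begin{lemma}[First closing lemma]\label{lem:closing}
  There is $\rho > 0$ with the following property. Let $f$ be a chart, let
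  $w \in \IR^n$ satisfy $\oB_\rho(w) \subseteq C$, and let $g \in G$ satisfy
  \[
    d\bigl(gf(v),f(v+w)\bigr) \le 1 \quad \text{for } |v| \le \rho.
  \]
  Then $g$ is regular, $S(g)$ is an apartment, and $F(g)$ meets $\oB_R(f(0))$.
\end{lemma}
\begin{proof}
  Since $\Sigma$ spans $\IR^n$, we can choose $\rho \ge 5(R+1)/\epsilon$ so large
  that
  \begin{equation}\label{eq:rho}
    |\langle u,v \rangle| \le 4R+1 \text{ for all } v \in \Sigma
    \quad \Longrightarrow \quad |u| \le \rho/2.
  \end{equation}
  Put $x = f(0)$, and let $N^{\pm}$ be the set of chambers $\sigma$ with
  $\angle_x(\sigma,f^{\pm}) \le \epsilon$. Lemma~\ref{lem:straight} applies to
  every pair in $N^- \times N^+$.

  We first show that $g^{-1}N^- \subseteq N^-$. For $\tau \in N^-$ choose a chart
  $e$ for $(\tau,f^+)$ with $d(e(0),x) \le R$. By
  Lemma~\ref{lem:charts}~\ref{lem:charts:cone} it is within $R$ of $f$ on $C$,
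  and so on $\oB_\rho(w)$. Hence the chart $g^{-1}e(\,\cdot + w)$ is within $R+1$
  of $f$ on $\oB_\rho(0)$. Lemma~\ref{lem:charts}~\ref{lem:charts:angle} gives
  $g^{-1}\tau \in N^-$.

  Next we show that $gN^+ \subseteq N^+$. For $\sigma \in N^+$ the pair
  $(g^{-1}f^-,\sigma)$ lies in $N^- \times N^+$. So there is a chart $e$ for
  $(f^-,g\sigma)$ with $d(e(w),gx) \le R$. Then $d(e(w),f(w)) \le R+1$.
  Therefore $e$ is within $R+1$ of $f$ on $w - C$, which contains
  $\oB_\rho(0)$. As before we conclude that $g\sigma \in N^+$. For
  $v \in \Sigma$ the function $b_{g\sigma(v)} \circ e$ equals
  $-\langle \,\cdot\,,v \rangle$ up to a constant. Thus we also obtain
  \begin{equation}\label{eq:step}
    \bigl| b_{g\sigma(v)}(x) - b_{g\sigma(v)}(gx) - \langle w,v \rangle \bigr|
    \le 2R+1 \quad \text{for } \sigma \in N^+,\ v \in \Sigma.
  \end{equation}

  Now we locate the attracting point of $g$. For $k \ge 1$ both $(f^-,g^kf^+)$
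  and $(g^{-k}f^-,f^+)$ lie in $N^- \times N^+$. Hence there are a chart $f_k$
  for $(f^-,g^kf^+)$ and a vector $u_k$ with
  \[
    d(f_k(0),x) \le R \quad \text{and} \quad d(f_k(u_k),g^kx) \le R.
  \]
  Let $v \in \Sigma$ and let $b$ be a Busemann function of $g^kf^+(v)$. Then
  $b(x) - b(g^kx)$ is within $2R$ of $\langle u_k,v \rangle$. For $0 \le j < k$,
  inequality~\eqref{eq:step} with $\sigma = g^{k-j-1}f^+$ shows that
  $b(g^jx) - b(g^{j+1}x)$ is within $2R+1$ of $\langle w,v \rangle$. Summing over
  $j$ yields $|\langle u_k/k - w,v \rangle| \le 4R+1$. By~\eqref{eq:rho} a
  subsequence of $u_k/k$ converges to an interior point $u$ of $C$. In
  particular $g$ is hyperbolic with $L(g) = |u| > 0$.

  For $v \in -\Sigma$ we have $\partial f_k(v) = f^-(v)$ for all $k$. So along
  our subsequence $b_{f^-(v)}(g^kx)/k$ converges to $-\langle u,v \rangle$.
  Comparison with~\eqref{eq:slope} gives
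  \[
    \cos \angle\bigl(g^+,f^-(v)\bigr) = \bigl\langle u/|u|,v \bigr\rangle
    \quad \text{for } v \in -\Sigma.
  \]
  Choose an apartment containing $f^-$ and $g^+$. Identify it with $S^{n-1}$ by
  the type-preserving isomorphism which takes $f^-$ to $-\Sigma$. By the last
  formula $g^+$ corresponds to $u/|u|$. Thus $g^+$ is an interior point of a
  chamber $\sigma_\infty$ opposite to $f^-$.

  The antipode $g^-$ of $g^+$ is then an interior point of a chamber
  $\tau_\infty$ opposite to $\sigma_\infty$. Put
  $S = S(\tau_\infty,\sigma_\infty)$. A flat with boundary $S$ lies in $P(g)$,
  so $S \subseteq S(g)$. Conversely, $S(g)$ is a union of geodesics of length
  $\pi$ from $g^+$ to $g^-$. Such a geodesic starts inside $\sigma_\infty$, and
  it stays in $S$ because geodesics of length less than $\pi$ are unique. Hence
  $S(g) = S$. As $g$ preserves $S$, $\sigma_\infty$ and types, it fixes $S$
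  pointwise. So $g$ is regular.

  Finally we apply Lemma~\ref{lem:charts}~\ref{lem:charts:contraction} to $g$
  and a chart for $(\tau_\infty,\sigma_\infty)$ with image $F(g)$. Since $f^-$
  is opposite to $\sigma_\infty$, we get
  $\angle_x(g^{-k}f^-,\tau_\infty) \to 0$, and hence $\tau_\infty \in N^-$. Then
  $f^+$ is opposite to $\tau_\infty$. So $\angle_x(g^kf^+,\sigma_\infty) \to 0$
  and $\sigma_\infty \in N^+$. By Lemma~\ref{lem:straight} the flat $F(g)$ meets
  $\oB_R(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:building}]
  Suppose that Condition~(B) fails. We will show that the set of apartments is
  both countable and uncountable.

  Let $\sigma$ be any chamber. Choose a chart $f$ with $f^+ = \sigma$ and a
  vector $w$ with $\oB_\rho(w) \subseteq C$. By cocompactness and the
  Arzel\`a-Ascoli theorem, suitable $G$-translates of the charts
  $f(\,\cdot + kw)$, $k \ge 0$, have a subsequence which converges uniformly on
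  $\oB_\rho(0)$. Replace $f$ by $f(\,\cdot + kw)$ for a large index $k$ of this
  subsequence. Then there are integers $0 < k_1 < k_2 < \cdots$ and elements
  $g_i \in G$ with
  \[
    d\bigl(g_if(v),f(v+k_iw)\bigr) \le 1 \quad \text{for } |v| \le \rho.
  \]
  By Lemma~\ref{lem:closing} each $g_i$ is regular and $F(g_i)$ is an $n$-flat
  meeting $\oB_R(f(0))$. Being $g_i$-invariant, it also meets
  $\oB_{R+1}(f(k_iw))$. Since Condition~(B) fails, infinitely many of the
  $F(g_i)$ are equal to one flat $F$. The apartment $\partial F$ then contains
  the interior point $\sigma(w/|w|)$ of $\sigma$, and therefore all of $\sigma$.
  Thus every chamber lies in an apartment of the form $S(g)$ with $g \in G$. In
  particular there are only countably many chambers, and only countably many
  apartments.

  Keep $\sigma$ and $F$. By Lemma~\ref{lem:periodic} some $a \in G$ translates
  $F$ towards an interior point of $\sigma$. Let $\tau$ be the chamber of
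  $\partial F$ opposite to $\sigma$. As $\Delta$ is thick, there is a chamber
  $\sigma' \neq \sigma$ opposite to $\tau$. The chambers $a^k\sigma'$ differ
  from $\sigma$. They converge to $\sigma$ in both senses of
  Lemma~\ref{lem:charts}~\ref{lem:charts:contraction}. So every chamber is such
  a limit of other chambers.

  Now fix a chart $f$ and put $x = f(0)$. Let $\cals$ be the set of boundaries
  of $n$-flats which meet $\oB_R(x)$. We give it the topology of Hausdorff
  convergence in the compact metrizable space $\partial X$. It is a continuous
  image of the compact space of isometric embeddings $e \colon \IR^n \to X$ with
  $e(0) \in \oB_R(x)$. Hence $\cals$ is a compact metrizable space whose points
  are apartments. By Lemma~\ref{lem:straight} it contains the non-empty set
  \[
    \cals_0 = \bigl\{ S(f^-,\sigma) \;\big|\;
    \angle_x(\sigma,f^+) < \epsilon \bigr\}.
  \]
  Consider $\sigma$ with $\angle_x(\sigma,f^+) < \epsilon$, and chambers
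  $\sigma_k \neq \sigma$ converging to $\sigma$ as above. For large $k$ the
  apartment $S(f^-,\sigma_k)$ lies in $\cals_0$ and differs from
  $S(f^-,\sigma)$. Any accumulation point of this sequence in $\cals$ is an
  apartment containing $f^-$ and $\sigma$, so it equals $S(f^-,\sigma)$. Thus
  $\cals_0$ has no isolated points. Its closure is a non-empty perfect compact
  metrizable space, and hence is uncountable. This is the desired
  contradiction.
\end{proof}

\section{The passage from irreducible spaces to products}
\label{sec:products}

We will use the following three results from the literature. The first
is~\cite[Theorem~1]{RR-infinity}.

\begin{theorem}[Rank rigidity at infinity]\label{the:rank_rigidity}
  Let $G$ act geometrically on an unbounded proper $\CAT(0)$-space $X$. If $G$
  contains no element of rank one, then the Tits boundary of $X$ is a
  non-trivial spherical join or a thick irreducible spherical building of
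  dimension at least one.
\end{theorem}

The second is the structure theory of Caprace and Monod.
Assertion~\ref{the:structure:splitting} is~\cite[Theorem~1.6 and
Addendum~1.8]{Caprace-Monod}; it applies because the Tits boundary of a
cocompact space has finite dimension~\cite[Theorem~C]{Kleiner}.
For~\ref{the:structure:euclidean} see~\cite{Caprace-Monod-erratum}.
Assertion~\ref{the:structure:join} holds because a proper $\CAT(0)$-space whose
isometry group acts minimally and cocompactly splits whenever its Tits boundary
does~\cite[Lecture~III]{Caprace}.

\begin{theorem}\label{the:structure}
  Let $G$ act geometrically on a proper $\CAT(0)$-space $X$ without a fixed
  point in $\partial X$.
  \begin{enumerate}
  \item \label{the:structure:splitting} There is a non-empty closed convex
    $G$-invariant subset of the form
    $X' = \IR^k \times X_1 \times \cdots \times X_q$ with unbounded irreducible
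    factors $X_i$, such that $\Isom(X')$ has an open subgroup of finite index of
    the form $\Isom(\IR^k) \times H_1 \times \cdots \times H_q$. Each $H_i$ acts
    minimally and cocompactly on $X_i$, and is either totally disconnected or an
    almost connected simple Lie group;
  \item \label{the:structure:euclidean} The image of $G$ in $\Isom(X')$
    commensurates a subgroup isomorphic to $\IZ^k$;
  \item \label{the:structure:join} The Tits boundary of $X_i$ is not a
    non-trivial spherical join.
  \end{enumerate}
\end{theorem}

The third is due to Breuillard, Cornulier, Lubotzky and Meiri~\cite{BCLM}.

\begin{theorem}\label{the:linear}
  In a finitely generated linear group which is not virtually solvable, the
  number of conjugacy classes meeting the ball of radius $T$ grows exponentially
  in $T$.
\end{theorem}

\begin{lemma}[Second closing lemma]\label{lem:tidy}
  Let $\Gamma$ be a cocompact lattice in a totally disconnected locally compact
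  group $H$. Let $t \in H$ and let $U$ be a compact open subgroup. Then there
  are $m \ge 1$, $\gamma \in \Gamma$ and $u \in U$ such that
  \[
    \gamma^k \in u\,t^{mk}\,U \quad \text{for all } k \in \IZ.
  \]
\end{lemma}
\begin{proof}
  We are free to shrink $U$. By~\cite[Lemma~1]{Willis} we may thus assume that
  $U = U_-U_+$, where $U_{\pm} = \bigcap_{j \ge 0} t^{\pm j}Ut^{\mp j}$. The
  space $H/\Gamma$ carries a finite invariant measure. So there is $m \ge 1$
  with $t^mU\Gamma \cap U\Gamma \neq \emptyset$. Putting $s = t^m$, we obtain an
  element $\gamma \in \Gamma \cap UsU$. Since $s^{-1}U_+s \subseteq U$, we have
  $UsU = U_-sU$.

  We claim that for all integers $i \le j$ there is $h \in H$ with
  $\gamma^kU = hs^kU$ for $i \le k \le j$. This is clear for $j = i$. Suppose
  that $h$ works for $j$. Then $\gamma^{j+1} \in hs^jUsU$, so
  $\gamma^{j+1}U = hs^jvsU$ for some $v \in U_-$. Put $h' = hs^jvs^{-j}$. Then
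  $h's^{j+1}U = \gamma^{j+1}U$, and for $k \le j$ we have
  \[
    h's^kU = hs^k\bigl(s^{j-k}vs^{k-j}\bigr)U = hs^kU.
  \]
  This proves the claim by induction. For $i = -j$ the elements $h$ as in the
  claim form a non-empty closed subset of $U$. These subsets decrease as $j$
  grows, and we take $u$ in their intersection.
\end{proof}

\begin{lemma}\label{lem:product}
  Let $X = X_1 \times \cdots \times X_q$ with $q \ge 1$ be a product of proper
  $\CAT(0)$-spaces, and let $H_i \subseteq \Isom(X_i)$ be closed and totally
  disconnected. Let $G$ act geometrically on $X$ through
  $H = H_1 \times \cdots \times H_q$. Suppose that for each $i$ some group acts
  geometrically on $X_i$ through $H_i$ and that this action satisfies
  Condition~(B). Then the action of $G$ satisfies Condition~(B).
\end{lemma}
\begin{proof}
  If $t_i \in H_i$ is regular for each $i$, then $t = (t_1,\ldots,t_q)$ has
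  $P(t) = \prod_i P(t_i)$. So $t$ is regular with $F(t) = \prod_i F(t_i)$. Hence
  there are a compact set $K \subseteq X$ and infinitely many distinct flats
  $F_1,F_2,\ldots$ meeting $K$, each of the form $F(t)$ for a regular $t \in H$.

  Let $t \in H$ be regular and let $U \subseteq H$ be a compact open subgroup.
  We claim that $uF(t)$ is the flat of a regular element of $G$ for some
  $u \in U$. Apply Lemma~\ref{lem:tidy} to the image $\Gamma$ of $G$ in $H$. For
  $x \in X$ the points $\gamma^kx$ and $ut^{mk}x$ stay at bounded distance. So
  $\gamma$ is hyperbolic, $\gamma^{\pm} = ut^{\pm}$ and $S(\gamma) = uS(t)$. The
  element $t^{-m}u^{-1}\gamma u$ lies in $U$ and preserves $S(t)$, hence also
  $F(t)$. The stabilizer of $F(t)$ in $U$ is profinite, so its image in the Lie
  group $\Isom(F(t))$ is finite. As $t$ fixes $S(t)$ pointwise, it follows that
  a non-trivial power of $\gamma$ fixes $S(\gamma)$ pointwise. This power is
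  regular with flat $uF(t)$, which proves the claim.

  Fix a compact open subgroup $U_0 \subseteq H$, and let $N \ge 1$. For
  $i \neq j$ the set $\{h \in H \mid hF_i = F_j\}$ is closed and does not contain
  the identity. Choose a compact open subgroup $U \subseteq U_0$ which avoids
  these sets for all distinct $i,j \le N$. The claim yields $u_1,\ldots,u_N \in U$
  such that the $u_iF_i$ are flats of regular elements of $G$. They are pairwise
  distinct and meet the compact set $U_0K$. As $N$ was arbitrary, Condition~(B)
  holds.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{the:main}]
  If~\ref{the:main:group} holds, a point is a model, which
  gives~\ref{the:main:finite}. Clearly~\ref{the:main:finite}
  implies~\ref{the:main:type}. We saw at the beginning of
  Section~\ref{sec:families} that~\ref{the:main:type}
  implies~\ref{the:main:cover}. By Lemma~\ref{lem:rank} it remains to show that a
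  $\CAT(0)$-group $G$ which satisfies Condition~(A) is virtually abelian.

  Let $G$ act geometrically on $X$. We use induction on the maximal dimension of
  a flat in $X$, which is finite by~\cite[Theorem~C]{Kleiner}. If it is zero,
  then $X$ contains no line. So $X$ is bounded and $G$ is finite.

  In general let $a \in G$ have infinite order, and write
  $\Min(a) = Y \times \IR$. The maximal dimension of a flat is smaller for $Y$
  than for $X$. By Lemma~\ref{lem:inheritance}~\ref{lem:inheritance:centralizer}
  and the induction hypothesis, $Z_G(a)/\langle a \rangle$ is virtually abelian.
  So $Z_G(a)$ is virtually solvable, and hence virtually abelian.

  Suppose that $G$ is not virtually abelian. Then
  Lemma~\ref{lem:small_centralizers} applies to $G$ and to all its subgroups of
  finite index. In particular $G$ has no fixed point in $\partial X$, and we may
  replace $X$ by the space $X'$ of Theorem~\ref{the:structure}. The action has
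  finite kernel. So Theorem~\ref{the:structure}~\ref{the:structure:euclidean}
  and Lemma~\ref{lem:small_centralizers} force $k = 0$. As $G$ is infinite, we
  have $q \ge 1$. By Lemma~\ref{lem:inheritance}~\ref{lem:inheritance:index} we
  may pass to a subgroup of finite index. Thus we assume that $G$ acts through
  $H = H_1 \times \cdots \times H_q$ and projects into the identity component of
  each factor which is a simple Lie group. The image of $G$ is a cocompact
  lattice in $H$.

  Suppose that some $H_i$ is an almost connected simple Lie group. It is not
  compact, and so it is not amenable. The closure of the image of $G$ in $H_i$
  has finite covolume and is therefore not amenable either. Hence the adjoint
  representation gives a linear quotient of $G$ which is not virtually solvable.
  By Theorem~\ref{the:linear} the number of conjugacy classes of $G$ which meet
  the ball of radius $T$ grows exponentially. Translation length is bounded by a
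  multiple of word length, so this contradicts
  Lemma~\ref{lem:inheritance}~\ref{lem:inheritance:growth}.

  Thus all $H_i$ are totally disconnected. Choose compact open subgroups
  $U_i \subseteq H_i$. Let $G_i \subseteq G$ be the preimage of the open subgroup
  $H_i \times \prod_{j \neq i} U_j$. The image of $G_i$ is a cocompact lattice in
  this open subgroup, so $G_i$ acts geometrically on $X_i$. Moreover $G_i$ is
  infinite and is commensurated by $G$. By Lemma~\ref{lem:small_centralizers} it
  is not virtually abelian.

  By Theorem~\ref{the:rank_rigidity} and
  Theorem~\ref{the:structure}~\ref{the:structure:join}, either $G_i$ contains an
  element which has rank one on $X_i$, or the Tits boundary of $X_i$ is a thick
  irreducible spherical building of dimension at least one. By
  Lemma~\ref{lem:rank_one} in the first case and by Theorem~\ref{the:building}
  in the second, the action of $G_i$ on $X_i$ satisfies Condition~(B). By
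  Lemma~\ref{lem:product} so does the action of $G$ on $X$. This contradicts
  Lemma~\ref{lem:A_not_B}.
\end{proof}

It remains to prove Corollary~\ref{cor:further}.

\begin{proof}[Proof of Corollary~\ref{cor:further}]
  \ref{cor:further:cyclic} The isotropy groups of the $0$-cells show that
  assertion~\ref{the:main:cover} of Theorem~\ref{the:main} holds for $r = 1$. So
  $G$ is virtually cyclic. For such groups, and indeed for all elementary
  amenable groups, the claim is proved in~\cite{vPW2}.
  \\[1mm]
  \ref{cor:further:geodesics} Every non-trivial conjugacy class of $\pi_1(M)$ is
  represented by a closed geodesic. Suppose that all closed geodesics are
  iterates of finitely many. Then each element of $G$ is conjugate into one of
  finitely many cyclic subgroups. By Theorem~\ref{the:main} the group $G$ is
  virtually cyclic.
\end{proof}

\end{document}
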